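# Phase diagram of the spin-driven localization of spin-1 bosons in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ ground-state phase diagram of $N$ spin-1 bosons in the two-site Bose-Hubbard model with tunneling $J$, attraction $U_0\le0$ and antiferromagnetic coupling $U_2>0$. We prove that a quantum pendulum fixes the ground-state energy with relative error $O(1/N)$, uniformly in all couplings. This gives the exact boundary for spatial symmetry breaking, the population imbalance and its critical fluctuations. For even $N$ there are two transitions, and the known singlet-tunneling criterion, whose constant is exactly $2/3$, locates the second. A spin-driven bifurcation also exists for odd $N$, on a different curve.

## I. Introduction

An attractive condensate in a symmetric double well is one of the simplest systems with a symmetry-breaking quantum phase transition. For scalar bosons the threshold follows from two-mode mean-field theory [1,2]. The critical fluctuations are understood [3], and the transition has been observed [4].

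Antiferromagnetic spin-1 bosons also tend to form singlet pairs [5]. Melé-Messeguer, Paganelli, Juliá-Díaz, Sanpera and Polls [6] found that this pairing can localize the gas when the attraction alone is too weak, an effect missed by mean-field theory. For even $N$ and large $U_2$ they derived a singlet Hamiltonian to second order in $J$. They estimated the bifurcation from an energy balance containing a numerical constant $c\simeq0.7$. They saw no bifurcation in their odd-$N$ examples, and expected the parity effect to vanish at large $N$.

Here we solve the problem for every $U_2>0$ and both parities, with proofs and error bounds. Other work on this model has treated a few repulsive atoms in tilted wells [7] and the total spin of the ground state [8]. Pair tunneling [9] and fluctuation corrections to the threshold [10] have been studied in scalar junctions. We borrow the established picture of an antiferromagnetic condensate as a quantum rotor [11,12]. To our knowledge, the uniform bounds and the phase diagram obtained from them are new.

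Section II defines the model, and Sec. III rewrites it exactly in a rotor basis. Section IV bounds the energy from both sides. Section V derives the phase diagram and compares it with Ref. [6], and Sec. VI concludes. Three technical proofs are given in the appendices.

## II. Two-site Bose-Hubbard model for $F=1$ atoms

The Hamiltonian is

$$
H=-J\hat T+\sum_{j=L,R}\Big[\frac{U_0}{2}\hat N_j(\hat N_j-1)+\frac{U_2}{2}(\hat{\mathbf S}_j^2-2\hat N_j)\Big],
$$

with $J,U_2>0$ and $U_0\le0$. In Cartesian spin components, $\hat T=\mathbf a_L^\dagger\cdot\mathbf a_R+\mathrm{h.c.}$ and $\hat{\mathbf S}_j=-i\,\mathbf a_j^\dagger\times\mathbf a_j$.

Let $p=0$ for even $N$ and $p=1$ for odd $N$. Katsura and Tasaki [8] proved that, for $J,U_2>0$ and any $U_0$ and on-site potentials, the ground state has total spin $p$ and is unique apart from its spin degeneracy. We therefore work at total spin $p$ and zero magnetization.

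Define

$$
\mathcal N=N+3,\qquad \hat z=\frac{\hat N_L-\hat N_R}{\mathcal N},\qquad \Lambda=\frac{\mathcal N|U_0|}{2J},\qquad g=\frac{J\mathcal N}{U_2}.
$$

Up to a constant, $H$ equals

$$
H'=-J\hat T+U_2D-\tfrac12J\mathcal N\Lambda\hat z^2,\qquad D=\tfrac12(\hat{\mathbf S}_L^2+\hat{\mathbf S}_R^2)-p. \tag{1}
$$

We call its lowest eigenvalue $E_0$. Uniqueness gives $\langle\hat z\rangle=0$, so symmetry breaking means that $\sigma_z^2=\langle\hat z^2\rangle$ stays positive as $N\to\infty$.

Mean-field theory places the bifurcation at $\Lambda=1$ for every $U_2>0$. The energy balance of Ref. [6] places it at $U_2|U_0|/J^2\simeq c$. (The final formula printed there has this ratio inverted.) In our variables, $U_2|U_0|/J^2=2\Lambda/g$.

Below, $C$ and $c_0$ are positive constants that may change from line to line. Except in Appendix C, they depend on neither $N$ nor the couplings.

## III. Rotor description

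### A. Single well

One well is a three-dimensional isotropic oscillator with angular momentum $\hat{\mathbf S}$. Write $\mathbf a+\mathbf a^\dagger=\sqrt2\,r\,\mathbf e$, with $\mathbf e$ a unit vector. The states are $|n,l,\sigma\rangle$, with $l\le n$ and $n-l$ even. We take radial functions with positive leading coefficient. The standard Laguerre recurrences then give

$$
\langle n\pm1,l',\sigma'|\mathbf a+\mathbf a^\dagger|n,l,\sigma\rangle=\sqrt{\nu\pm\eta}\;\langle l'\sigma'|\mathbf e|l\sigma\rangle, \tag{2}
$$

where

$$
\nu=n+\tfrac32,\qquad \eta=\begin{cases}l+\frac32,& l'=l+1,\\[2pt] \frac12-l,& l'=l-1.\end{cases}
$$

Reversing the transition $l\to l'$ replaces $\eta$ by $1-\eta$.

### B. Double well

Let $\mathcal R_p$ be the space of functions of $(\mathbf e_L,\mathbf e_R)$ with total angular momentum $p$, zero projection and $l_L+l_R\equiv p\pmod 2$. Its basis is labeled by $\ell=(l_L,l_R)$. With $k=\min(l_L,l_R)$, the operator $D$ equals $k(k+1+p)$. Let $X$ denote multiplication by $x=\mathbf e_L\cdot\mathbf e_R$.

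For $p=0$ the labels $(k,k)$ form a chain. The basis functions are Legendre polynomials in $x$, and $X$ has positive elements between neighbors.

For $p=1$ the labels $(k+1,k)$ and $(k,k+1)$ form the two legs of a ladder. On a function $(e_L^z+e_R^z)f(x)$, direct differentiation shows that $D$ acts as

$$
f\mapsto-(1-x^2)f''-(1-3x)f'.
$$

The norm has weight $1+x$. The normalized eigenfunctions $F_k^+$ therefore have $f\propto P_k^{(0,1)}$, a Jacobi polynomial. By the Jacobi recurrence [13], $X$ is tridiagonal on them, with positive off-diagonal elements and diagonal elements

$$
\alpha_k=\frac1{(2k+1)(2k+3)}.
$$

Put $F_k^-=(-1)^k\,\Pi F_k^+$, where $\Pi$ inverts $\mathbf e_R$. The states $(F_k^+\pm F_k^-)/\sqrt2$ have definite $\Pi=(-1)^{l_R}$, so they are the basis states $\ell$. Since $X\Pi=-\Pi X$, the matrix $X$ has positive elements along the legs and the elements $\alpha_k$ on the rungs.

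For either parity, the many-body states are $|n,\ell\rangle$, where $n=N_L\equiv l_L\pmod2$, $l_L\le n$ and $l_R\le N-n$. Equation (2) gives the exact matrix elements

$$
\langle n\pm1,\ell'|\hat T|n,\ell\rangle=t_\pm X_{\ell\ell'},\qquad t_\pm=\sqrt{(\nu_L\pm\eta_L)(\nu_R\mp\eta_R)}. \tag{3}
$$

Define

$$
z_n=\frac{2n-N}{\mathcal N},\qquad \Gamma_n=2\sqrt{\nu_L\nu_R}=\mathcal N\sqrt{1-z_n^2},\qquad \gamma_n=\frac{J\Gamma_n}{U_2}.
$$

Then

$$
2(t_+^2+t_-^2)=\Gamma_n^2-4\eta_L\eta_R. \tag{4}
$$

Along the chain and the legs, $\eta_L\eta_R>0$. On a rung, $-4\eta_L\eta_R=1/\alpha_k$.

### C. Alignment of the rotors

Consider $h(\gamma)=D-\gamma X$ on $\mathcal R_p$, with $\gamma>0$. By the Perron-Frobenius theorem its normalized ground state $\phi(\gamma)$ is unique and has positive coefficients. For $p=1$ it is therefore symmetric in the two legs. Its energy $-\mu_p(\gamma)$ is thus the lowest eigenvalue of the pendulum operator

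$$
-(1-x^2)\partial_x^2-[p-(2+p)x]\,\partial_x-\gamma x \tag{5}
$$

on $[-1,1]$, with weight $(1+x)^p$ and regular behavior at the ends.

The function that controls the transition is the alignment

$$
m_p(\gamma)=\mu_p'(\gamma)=\langle\mathbf e_L\cdot\mathbf e_R\rangle .
$$

We often omit the index $p$. Appendix A proves that $m$ increases strictly from $p/3$ to $1$, and that

$$
m-\gamma m'>\frac p3,\qquad 0\le\gamma-\mu\le\sqrt{2\gamma}. \tag{6}
$$

Its limiting forms are

$$
m_0=\frac\gamma3-\frac{11\gamma^3}{270}+O(\gamma^5),\qquad m_1=\frac13+\frac{4\gamma}{27}+O(\gamma^2), \tag{7}
$$

and $1-m_p\sim(2\gamma)^{-1/2}$ as $\gamma\to\infty$. For $p=0$ the appendix also gives

$$
m_0-\gamma m_0'\ge c_0\min(1,\gamma^3). \tag{8}
$$

## IV. Ground-state energy

### A. Effective potential

Freezing the imbalance suggests the potential

$$
W(z)=-U_2\,\mu\big(g\sqrt{1-z^2}\big)-\tfrac12J\mathcal N\Lambda z^2 .
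$$

With $s=z^2$,

$$
\frac{dW}{ds}=\frac{J\mathcal N}{2}\,[R(s)-\Lambda],\qquad R(s)=\frac{m(g\sqrt{1-s})}{\sqrt{1-s}} . \tag{9}
$$

Setting $\gamma=g\sqrt{1-s}$, Eqs. (6) and (8) give

$$
R'(s)=\frac{m(\gamma)-\gamma m'(\gamma)}{2(1-s)^{3/2}}\ge c_0\kappa,\qquad \kappa=\begin{cases}\min(1,g^3),&p=0,\\1,&p=1.\end{cases} \tag{10}
$$

So $R$ increases strictly, starting from

$$
\Lambda_c=m_p(g). \tag{11}
$$

As $s\to1$, it tends to $g/3$ for $p=0$ and diverges for $p=1$. Hence $W$ has a unique minimizer $z_*\in[0,1]$:

$$
\begin{cases}
z_*=0,&\Lambda\le\Lambda_c,\\
z_*=1,&p=0\ \text{and}\ \Lambda\ge g/3,\\
m_p\big(g\sqrt{1-z_*^2}\big)=\Lambda\sqrt{1-z_*^2},\quad 0<z_*<1,&\text{otherwise.}
\end{cases} \tag{12}
$$

Put $\Lambda_+=\max(\Lambda,\Lambda_c)$. Since $m$ increases and $m/\gamma$ decreases, $\gamma m/2\le\mu\le\gamma m$. It follows that

$$
\tfrac12J\mathcal N\Lambda_+\le -W(z_*)\le\tfrac32J\mathcal N\Lambda_+ . \tag{13}
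$$

### B. Lower bound

Take a normalized state with coefficients $\psi(n,\ell)$, extended by zero outside the allowed labels. For each even $n$ with $0\le n\le N+1$, define $u_n\in\mathcal R_p$ by

$$
u_n(\ell)=\begin{cases}|\psi(n,\ell)|,&l_L\ \text{even},\\[3pt] \sqrt{\tfrac12|\psi(n+1,\ell)|^2+\tfrac12|\psi(n-1,\ell)|^2},&l_L\ \text{odd}.\end{cases}
$$

The weights $w_n=\|u_n\|^2$ are the distribution of $N_L$ after each odd value is moved up or down by one with equal probability. Therefore

$$
\sum_n w_n=1,\qquad \langle D\rangle=\sum_n\langle u_n,Du_n\rangle,\qquad \langle\hat z^2\rangle\le\sum_n w_nz_n^2 .
$$

Every hop has exactly one end at even $n$. We apply the Cauchy-Schwarz inequality to the two hops $(n,\ell)\to(n\pm1,\ell')$ and use Eq. (4):

$$
\langle\hat T\rangle\le2\sum_{n}\ \sum_{\ell:\,l_L\text{ even}}\ \sum_{\ell'}X_{\ell\ell'}\sqrt{\Gamma_n^2-4\eta_L\eta_R}\;u_n(\ell)\,u_n(\ell'). \tag{14}
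$$

Only allowed $(n,\ell)$ occur in the sum. Along the chain and the legs, the square root is at most $\Gamma_n$. On a rung,

$$
\alpha_k\sqrt{\Gamma_n^2+1/\alpha_k}\le\alpha_k\Gamma_n+\frac1{2\Gamma_n}.
$$

The rungs are disjoint and $\Gamma_n\ge\sqrt{\mathcal N}$, so

$$
\langle\hat T\rangle\le\sum_n\Gamma_n\langle u_n,Xu_n\rangle+\frac{p}{2\sqrt{\mathcal N}} .
$$

Inserting this in Eq. (1) and using $h(\gamma_n)\ge-\mu(\gamma_n)$, we obtain, for every state in the sector,

$$
\langle H'\rangle\ge\sum_nw_nW(z_n)-\frac{pJ}{2\sqrt{\mathcal N}} . \tag{15}
$$

### C. Upper bound

We now show that $E_0\le W(z_*)+CJ\Lambda_+$. A basis state with $k=0$ gives $E_0\le0$, so for bounded $N$ the claim follows from Eq. (13).

For large $N$, fix a large absolute constant $\nu_0$. Let $\bar n$ be the largest integer with $z_{\bar n}\le z_*$ and $N-\bar n\ge\nu_0$. Then $\bar z=z_{\bar n}$ satisfies

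$$
|\bar z-z_*|\le C/N,\qquad |\bar z|\le\max(z_*,1/\mathcal N).
$$

We have $R(z_*^2)\le\Lambda_+$ and $R(s)\le\Lambda_c/\sqrt{1-s}$. Hence $R\le2\Lambda_+$ for $s\le\max(\bar z^2,z_*^2)$, and Eq. (9) gives

$$
W(\bar z)\le W(z_*)+CJ\Lambda_+ . \tag{16}
$$

In the rest of this subsection, $\nu_L,\nu_R,\Gamma,\gamma$ are evaluated at $\bar n$. Put $\bar\nu=\min(\nu_L,\nu_R)\ge\nu_0$ and $K=\lfloor\sqrt{\bar\nu}\rfloor$. Let $\tilde\phi\in\mathcal R_p$ be normalized, nonnegative and supported on $k\le K$. For $|j|\le K$ and $\bar n+j\equiv l_L\pmod 2$, define

$$
\psi(\bar n+j,\ell)=\sqrt{2/K}\;\chi_j\,\tilde\phi_\ell,\qquad \chi_j=\cos\frac{\pi j}{2K}.
$$

All these labels are allowed when $\nu_0$ is large.

On each parity class of $j$, the weights $\chi_j^2$ sum to $K/2$ and are symmetric about zero. Thus $\psi$ is normalized, $\langle D\rangle=\langle\tilde\phi,D\tilde\phi\rangle$, $\langle\hat z\rangle=\bar z$ and $\langle\hat z^2\rangle\ge\bar z^2$. With $\xi_{L,R}=j+\eta_{L,R}$,

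$$
\langle\hat T\rangle=\frac4K\sum_{j,\ell,\ell'}\chi_j\chi_{j+1}\,\tilde\phi_\ell\tilde\phi_{\ell'}X_{\ell\ell'}\sqrt{(\nu_L+\xi_L)(\nu_R-\xi_R)},
$$

where the sum obeys the same parity constraint. Since $|\xi_{L,R}|\le3K$, the square root equals

$$
\frac\Gamma2\Big[1+\frac{\xi_L}{2\nu_L}-\frac{\xi_R}{2\nu_R}+O(1/\bar\nu)\Big].
$$

The map $(j,\ell,\ell')\to(-j-1,\ell',\ell)$ preserves the constraint and the prefactor, and it reverses both $\xi_L$ and $\xi_R$. The linear terms therefore cancel exactly. On each parity class, $\sum_j\chi_j\chi_{j+1}=(K/2)\cos(\pi/2K)$. Hence

$$
\langle\hat T\rangle\ge(1-C_1/\bar\nu)\,\Gamma\,\langle\tilde\phi,X\tilde\phi\rangle,
$$

with an absolute constant $C_1$.

Take $\nu_0>2C_1$ and set $\gamma'=(1-C_1/\bar\nu)\gamma$. Appendix B provides a $\tilde\phi$ with

$$
\langle\tilde\phi,h(\gamma')\tilde\phi\rangle\le-\mu(\gamma')+40\,\gamma'm(\gamma')/K^2 . \tag{17}
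$$

Convexity gives $\mu(\gamma')\ge\mu(\gamma)-C_1\gamma m(\gamma)/\bar\nu$. Therefore

$$
E_0\le W(\bar z)+C\,U_2\gamma m(\gamma)/\bar\nu .
$$

Finally,

$$
U_2\gamma m(\gamma)=4J\nu_L\nu_RR(\bar z^2)/\mathcal N\le8J\bar\nu\Lambda_+ .
$$

Together with Eqs. (13), (15) and (16), and with $\Lambda_+\ge1/3$ when $p=1$, this proves the following result.

**Theorem 1.** For all $N\ge1$, $J,U_2>0$ and $U_0\le0$,

$$
-\frac{pJ}{2\sqrt{\mathcal N}}\le E_0-W(z_*)\le CJ\Lambda_+ .
$$

In particular, $|E_0/W(z_*)-1|\le C/N$ uniformly in the couplings.

## V. Localization driven by the spin interaction

### A. Population imbalance

We apply Eq. (15) to the ground state and use Theorem 1:

$$
\sum_nw_n\,I(z_n^2)\le\frac{C\Lambda_+}{N},\qquad I(s)=\int_{z_*^2}^{s}[R(s')-\Lambda]\,ds'\ge0. \tag{18}
$$

Four lower bounds on $I$ are available.

1. For $\Lambda<\Lambda_c$, monotonicity of $R$ gives $I\ge(\Lambda_c-\Lambda)s$.
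2. For $\Lambda>\Lambda_c$, put $s_1=1-\Lambda_c^2/\Lambda^2$. For $s\le s_1$ we have $R\le\Lambda_c/\sqrt{1-s}\le\Lambda[1-(s_1-s)/2]$. Hence $I\ge\Lambda(s_1-s)^2/4$ in that range.
3. In all cases, Eq. (10) gives $I\ge c_0\kappa(s-z_*^2)^2$.
4. For $p=0$ and $\Lambda>g/3$, we have $I\ge(\Lambda-g/3)(1-s)$.

The rounding that defines $w_n$ changes $z^2$ by at most $4/\mathcal N$. Inserting the four bounds in Eq. (18) therefore yields the main result.

**Theorem 2.** Let $\Lambda_c=m_p(g)$, and let $z_*$ be given by Eq. (12). For all $N$ and all couplings as in Theorem 1, the ground state satisfies

$$
\begin{aligned}
&\text{(a)}&\langle\hat z^2\rangle&\le\frac CN\,\frac{\Lambda_c}{\Lambda_c-\Lambda}&&\text{if }\Lambda<\Lambda_c,\\
&\text{(b)}&\langle\hat z^2\rangle&\ge1-\frac{\Lambda_c^2}{\Lambda^2}-\frac C{\sqrt N}&&\text{if }\Lambda>\Lambda_c,\\
&\text{(c)}&\big\langle(\hat z^2-z_*^2)^2\big\rangle&\le\frac{C\Lambda_+}{\kappa N}&&\text{always},\\
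&\text{(d)}&\langle1-\hat z^2\rangle&\le\frac CN\,\frac{\Lambda}{\Lambda-g/3}&&\text{if }p=0,\ \Lambda>g/3 .
\end{aligned}
$$

By (a) and (b), the large-$N$ boundary for symmetry breaking is

$$
\boxed{\ \frac{(N+3)|U_0|}{2J}=m_p\!\left(\frac{(N+3)J}{U_2}\right)\ } \tag{19}
$$

however $U_2/J$ scales with $N$. At fixed $g$ and $\Lambda$, part (c) shows that the imbalance concentrates on $\pm z_*$. The transition is continuous, and just above it

$$
z_*^2\sim\frac{2(\Lambda-\Lambda_c)}{m(g)-gm'(g)} .
$$

A bias $-\varepsilon(\hat N_L-\hat N_R)$ with $\varepsilon>0$ selects one branch. The same lower bound and trial state give

$$
\tfrac12J\mathcal N\sum_nw_nI(z_n^2)+\varepsilon\mathcal N(z_*-\langle\hat z\rangle)\le C(J\Lambda_++\varepsilon).
$$

At fixed $g,\Lambda$ and for $J/N\ll\varepsilon\ll J$, this forces $\hat z^2\to z_*^2$ and $\langle\hat z\rangle\ge z_*-o(1)$. Hence $\hat z\to+z_*$ in probability.

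### B. Even and odd particle numbers

Fix $0<\Lambda<1$, where mean-field theory predicts no localization. Raising $U_2$ misaligns the rotors and weakens the tunneling. The symmetry breaks at

$$
U_2^c=\frac{J\mathcal N}{m_p^{-1}(\Lambda)},
$$

provided $\Lambda$ lies in the range of $m_p$. The mean-field threshold is recovered precisely when $U_2\ll JN$.

*Even $N$.* Every such $\Lambda$ has a bifurcation. By Eq. (7) and the large-$\gamma$ form of $m$,

$$
\frac{U_2^c|U_0|}{J^2}=\begin{cases}\frac23\big[1-\frac{11}{10}\Lambda^2+O(\Lambda^4)\big],&\Lambda\to0,\\[3pt] 4(1-\Lambda)^2[1+o(1)],&\Lambda\to1 .\end{cases}
$$

A second continuous transition follows at $\Lambda=g/3$, that is, at

$$
U_2|U_0|=\tfrac23J^2 . \tag{20}
$$

Beyond it, part (d) shows that the mean population of the emptier well stays bounded as $N\to\infty$.

The criterion of Ref. [6], with $c=2/3$, is thus the exact line of *complete* localization. The onset always comes earlier, because $m_0(g)<g/3$. The two lines merge as $\Lambda\to0$, whereas the ratio of their $U_2$ values diverges as $\Lambda\to1$.

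*Odd $N$.* Here $m_1$ ranges over $(1/3,1)$, so a spin-driven bifurcation occurs exactly for

$$
\tfrac13<\Lambda<1 .
$$

The unpaired atom keeps first-order tunneling alive, and localization is never complete. As $U_2\to\infty$, the imbalance $z_*$ tends to $\sqrt{1-1/(9\Lambda^2)}$. The parity effect therefore survives at large $N$ when $U_2$ is of order $JN$ or larger.

### C. Dispersion at the bifurcation

Reference [6] locates the bifurcation through $\sigma_z$. Its form near the line (19) follows from keeping the nonnegative terms discarded in Sec. IV B, as shown in Appendix C.

**Theorem 3.** Fix $p$, $g>0$ and $\lambda\in\mathbb R$, and let $N\to\infty$ with $\Lambda=\Lambda_c+\lambda\mathcal N^{-2/3}$. Let $e_0$ and $\chi_0$ be the lowest eigenvalue and normalized ground state of

$$
H_c=-2m(g)\,\partial_y^2-\frac\lambda2y^2+\frac{m(g)-gm'(g)}8\,y^4 .
$$

Then $E_0=W(0)+J\mathcal N^{-1/3}[e_0+o(1)]$, the distribution of $\mathcal N^{1/3}\hat z$ converges to $\chi_0^2\,dy$, and

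$$
\mathcal N^{2/3}\sigma_z^2\to\int y^2\chi_0^2\,dy .
$$

The exponents are those of the scalar problem [3]. Spin and parity enter through the coefficients.

### D. Singlet limit

The constant $2/3$ can be checked at finite even $N$. Let $U_2/J\to\infty$ with $N$ and $\tau=U_2|U_0|/J^2$ fixed, and let $P$ project on $l_L=l_R=0$. The leading effective Hamiltonian, as in Ref. [6], is

$$
H_{\rm eff}=-\frac{J^2}{2U_2}P\hat T^2P-\frac{|U_0|}4(\hat N_L-\hat N_R)^2 .
$$

We use the boson pairing algebra familiar from nuclear physics [14]. The operator $\Theta_j^\dagger=\mathbf a_j^\dagger\cdot\mathbf a_j^\dagger$ acts on singlets as $\Theta^\dagger|n\rangle=\sqrt{(n+2)(n+3)}\,|n+2\rangle$. The element of $X$ between $k=0$ and $k=1$ is $1/\sqrt3$, so Eq. (3) gives

$$
3P\hat T^2P=\Theta_L^\dagger\Theta_R+\Theta_R^\dagger\Theta_L+2\hat N_L\hat N_R+3N .
$$

With $\Theta_\pm=\Theta_L\pm\Theta_R$, this leads to two equivalent forms:

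$$
\begin{aligned}
-\frac{6U_2}{J^2}H_{\rm eff}&=N(N+4)-\Theta_-^\dagger\Theta_-+\tfrac32\tau(\hat N_L-\hat N_R)^2\\
&=\Theta_+^\dagger\Theta_++2N+\big(\tfrac32\tau-1\big)(\hat N_L-\hat N_R)^2 .
\end{aligned}
$$

The map $\Theta_-$ goes into a space of smaller dimension, so it has a kernel. At $\tau=0$ the lowest energy is therefore $-\frac23(J^2/U_2)N_s(N_s+2)$, with $N_s=N/2$. This is the energy fitted in Ref. [6] by $-cJ^2N_s^2/U_2$. Its ratio to $W(0)$ tends to $N(N+4)/(N+3)^2$ as $U_2\to\infty$, so the order $1/N$ in Theorem 1 is optimal.

At $\tau=2/3$, the state $(\Theta_+^\dagger)^{N_s}|0\rangle$ is an eigenstate with positive coefficients. It is therefore the ground state, and

$$
\mathrm{Prob}(N_L=2j)\propto\binom{N_s}{j}^2(2j+1)!\,(N-2j+1)! .
$$

By Stirling's formula the imbalance tends to the semicircle law $\frac2\pi\sqrt{1-z^2}$. Concentration thus fails where the two transitions merge, so bound (c) must deteriorate as $g\to0$.

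## VI. Summary and conclusions

We have reduced the attractive antiferromagnetic spin-1 double well to the pendulum (5), with an error of optimal order that is uniform in the couplings. The spatial symmetry breaks continuously on the curve (19), with imbalance (12) and critical dispersion of order $N^{-1/3}$. Even systems become completely localized on the line (20). Odd systems bifurcate for $1/3<\Lambda<1$ and remain partially localized.

These results concern the two-site model, and we have not examined the validity of the two-mode approximation in a particular trap. We have also not evaluated the constants $C$, so the theorems give no numerical error bars for the small systems simulated in Ref. [6].

## Appendix A: Properties of the alignment

For $p=0$, monotonicity of $m/\gamma$ can also be inferred from the Lee-Yang theorem for Heisenberg ferromagnets [15]. The following direct proof covers both parities.

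Let $f$ be the ground state of Eq. (5). It is smooth and positive on $[-1,1]$ and analytic in $\gamma$. Averages refer to the normalized density $\rho\propto(1+x)^pf^2$. The function $v=f'/f$ obeys

$$
(1-x^2)(v'+v^2)+[p-(2+p)x]v+\gamma x-\mu=0 . \tag{A1}
$$

*Step 1: $v>0$.* The eigenvalue equation reads

$$
[(1-x^2)(1+x)^pf']'=(\mu-\gamma x)(1+x)^pf .
$$

The bracket vanishes at both ends. The right side must therefore change sign, and it does so once, from positive to negative. So $|\mu|<\gamma$ and $f'>0$ in the interior. At the ends, Eq. (A1) gives $2v(1)=\gamma-\mu$ and $2(1+p)v(-1)=\gamma+\mu$, both positive.

*Step 2: $v'<0$.* Differentiating Eq. (A1) twice and writing $q=v'$, we get

$$
(1-x^2)q''+[p-(6+p)x+2(1-x^2)v]\,q'+[2(1-x^2)q-8xv-6-2p]\,q=2v^2 . \tag{A2}
$$

For small $\gamma$, perturbation theory gives, uniformly in $x$,

$$
v=\frac{\gamma}{2+p}+O(\gamma^2),\qquad q=-\frac{\gamma^2}{(2+p)^2(3+p)}+O(\gamma^3).
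$$

Suppose there is a first $\gamma>0$ at which $\max_xq=0$. At an interior maximum, the left side of Eq. (A2) is $(1-x^2)q''\le0$. At $x=1$ it is $-6q'\le0$, and at $x=-1$ it is $(6+2p)q'\le0$. Each case contradicts $2v^2>0$.

*Step 3: the gap of Eq. (5) satisfies $\Delta\ge2+p$.* Define

$$
\mathcal L=(1-x^2)\partial_x^2+\beta\,\partial_x,\qquad \beta=p-(2+p)x+2(1-x^2)v .
$$

The first excited state is $f\varphi$, with $-\mathcal L\varphi=\Delta\varphi$. Since $\varphi$ has one node and $[(1-x^2)\rho\varphi']'=-\Delta\rho\varphi$, we may take $\varphi'>0$ in the interior.

Differentiation gives $\mathcal K\varphi'=\Delta\varphi'$, where

$$
\mathcal K=-(1-x^2)\partial_x^2-(\beta-2x)\partial_x-\beta'
$$

is symmetric for the weight $(1-x^2)\rho$. By Steps 1 and 2,

$$
f\,\mathcal K(1/f)=2+p+p(1-x)v+(1-x^2)(v^2-v')\ge2+p .
$$

Pairing $\mathcal K\varphi'=\Delta\varphi'$ with $1/f$ proves the claim.

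*Step 4: a variance bound.* The identity $\langle\mathcal Lx\rangle=0$ gives

$$
2\langle(1-x^2)v\rangle=(2+p)m-p .
$$

Equation (A1) can be written as $\mathcal L\ln f=\mu-\gamma x+(1-x^2)v^2$. Multiplying by $x-m$ and integrating by parts, we find

$$
\gamma\,\mathrm{Var}(x)=\langle(1-x^2)v\rangle+\langle(x-m)(1-x^2)v^2\rangle .
$$

Since $v^2$ decreases, the last term is at most

$$
v(m)^2\langle(x-m)(1-x^2)\rangle=-\frac{v(m)^2}{2}\iint(x-\tilde x)^2(x+\tilde x)\,\rho(x)\rho(\tilde x)\,dx\,d\tilde x .
$$

The double integral is positive: pair $(x,\tilde x)$ with $(-\tilde x,-x)$ and use that $\rho$ increases strictly. Thus $2\gamma\,\mathrm{Var}(x)<(2+p)m-p$.

The exact second-order formula for $\mu''$ gives $0<m'\le2\,\mathrm{Var}(x)/\Delta$. Hence

$$
0<\gamma m'<\frac{(2+p)m-p}{\Delta}\le m-\frac p3 , \tag{A3}
$$

which is the first inequality of Eq. (6).

*Step 5: limits.* The trial function $(1+x)^j$ has $\langle D\rangle=j^2/(p+2j)\le j/2$ and $1-\langle x\rangle=2/(p+2j+2)\le1/j$. Taking $j=\sqrt{2\gamma}$ completes Eq. (6). Since $m\ge\mu/\gamma$, it also shows that $m\to1$.

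Equation (7) is Rayleigh-Schrödinger theory in the Jacobi basis. It uses $X_{01}^2=1/3$ and $X_{12}^2=4/15$ for $p=0$, and $X_{00}=1/3$ and $X_{01}^2=2/9$ for $p=1$.

For large $\gamma$, the harmonic approximation at the nondegenerate potential minimum $x=1$ is asymptotically exact [16]. The levels are $-\gamma+(2i+1)\sqrt{2\gamma}+o(\sqrt\gamma)$, with $i=0,1,\dots$ Convexity of $\mu$ then gives $1-m\sim(2\gamma)^{-1/2}$. Also $\Delta\to\infty$, so Eq. (A3) gives $\gamma m'\to0$.

The function $m_0-\gamma m_0'$ is therefore positive and continuous, tends to $1$ at infinity, and behaves as $11\gamma^3/135$ near zero. This proves Eq. (8).

## Appendix B: Truncation of the rotor state

We prove Eq. (17) for $K\ge6$, writing $\gamma$ for $\gamma'$. Let $\gamma_K=K^4/128$.

Suppose first that $\gamma\le\gamma_K$. In the state $\phi=\phi(\gamma)$, Eq. (6) gives

$$
\langle k^2\rangle\le\langle D\rangle=\gamma m-\mu\le\sqrt{2\gamma}\le K^2/8 .
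$$

So at least half the weight lies in $k\le K/2$. Let the cutoff $\omega$ equal $1$ there, fall linearly to $0$ at $k=K$, and vanish beyond. Then $\|\omega\phi\|^2\ge1/2$. The eigenvalue equation gives

$$
\langle\omega\phi,(h+\mu)\,\omega\phi\rangle=\frac\gamma2\sum_{\ell,\ell'}X_{\ell\ell'}\phi_\ell\phi_{\ell'}(\omega_\ell-\omega_{\ell'})^2\le\frac{2\gamma m}{K^2}.
$$

Normalizing $\omega\phi$ proves Eq. (17), with $4$ in place of $40$.

For $\gamma>\gamma_K$, use the vector constructed at $\gamma_K$. Since $D\ge0$, we have $h(\gamma)\le(\gamma/\gamma_K)h(\gamma_K)$. The energy is therefore at most

$$
\frac{\gamma}{\gamma_K}\Big(-\gamma_K+\frac{K^2}8+\frac{4\gamma_K}{K^2}\Big)=-\gamma+\frac{20\gamma}{K^2}.
$$

Equation (17) follows from $\mu\le\gamma$ and $m\ge1-\sqrt{2/\gamma}\ge1/2$.

## Appendix C: Critical window

We prove Theorem 3. Set $J=1$, so that $U_2=\mathcal N/g$. Constants may now depend on all quantities held fixed as $N\to\infty$.

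The points $y_n=\mathcal N^{1/3}z_n$ have spacing $\theta=2\mathcal N^{-2/3}$. Define

$$
V_N(y)=\mathcal N^{1/3}\big[W(\mathcal N^{-1/3}y)-W(0)\big].
$$

By Eqs. (9) and (10), $V_N$ converges locally uniformly to the potential $V$ of $H_c$, and $V_N\ge c_0y^4-\lambda y^2/2$.

*Upper bound.* Take a real normalized $\chi\in C_c^\infty(\mathbb R)$. For $n\equiv l_L\pmod2$ and $k\le N/4$, put

$$
\psi(n,\ell)=\sqrt{2\theta}\,\chi(y_n)\,\phi_\ell(\gamma_n).
$$

Near $\gamma=g$, the vector $\phi(\gamma)$ and its $\gamma$-derivatives decay faster than any power of $k$. The cutoff is therefore negligible to all orders in $1/N$.

On the support of $\psi$, Eq. (3) gives

$$
t_++t_-=\Gamma_n+O\big((k+1)^2/\mathcal N\big),\qquad t_+-t_-=O(k+1).
$$

There we also have $\partial_n\gamma_n=O(\mathcal N^{-4/3})$ and $\partial_n^2\gamma_n=O(\mathcal N^{-2})$. A Taylor expansion in $n$ yields

$$
\big[(H'-W(0))\psi\big](n,\ell)=\sqrt{2\theta}\,\mathcal N^{-1/3}\big[V_N\chi\,\phi-2\chi''X\phi+O(\mathcal N^{-1/3})\big]_\ell ,
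$$

with the error measured in the norm of $\mathcal R_p$. The sums over each parity of $n$ are Riemann sums. Hence $\|\psi\|\to1$ and $\mathcal N^{1/3}\langle H'-W(0)\rangle\to\langle\chi,H_c\chi\rangle$. Minimizing over $\chi$,

$$
\limsup\,\mathcal N^{1/3}[E_0-W(0)]\le e_0 . \tag{C1}
$$

*Lower bound.* Let $\psi$ be the ground state. We may take $\psi\ge0$, because $H'$ has nonpositive off-diagonal elements. For each term of Eq. (14), write

$$
A=u_n(\ell),\quad B=u_n(\ell'),\quad a=\psi(n+1,\ell'),\quad b=\psi(n-1,\ell'),
$$

and let $\Gamma'$ be the square root in that term. The Cauchy-Schwarz step discarded

$$
d=\Gamma'B-t_+a-t_-b\ge\frac{(t_+b-t_-a)^2}{2\Gamma'B},
$$

where terms with $B=0$ count as zero. Keeping $d$ and the rotor excitation energy, we have

$$
E_0\ge\sum_nw_nW(z_n)+U_2\sum_n\langle u_n,[h(\gamma_n)+\mu(\gamma_n)]u_n\rangle+2\sum X_{\ell\ell'}A\,d-\mathcal N^{-1/2}. \tag{C2}
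$$

By Eq. (C1) and the lower bound on $V_N$, the second and third sums are $O(\mathcal N^{-1/3})$, and

$$
\sum_nw_ny_n^4\le C . \tag{C3}
$$

Now restrict $y_n$ to a bounded interval, and write $\phi=\phi(g)$. On that interval $h(\gamma_n)$ has a uniform gap and $\phi(\gamma_n)=\phi+O(\theta)$. The second sum in Eq. (C2) therefore gives

$$
\sum_n\big\|u_n-\|u_n\|\phi\big\|^2=O(\theta^2). \tag{C4}
$$

Fix an edge $(\ell,\ell')$. Since $t_\pm=\Gamma_n/2+O(1)$,

$$
2A\,d\ge[1-o(1)]\,\frac{\mathcal N}4\,\frac AB\,(a-b)^2-C\mathcal N^{-1/2}AB . \tag{C5}
$$

Let $r=\phi_\ell/\phi_{\ell'}$. Where $A\ge rB/2$, Eq. (C5) controls $(a-b)^2$. Elsewhere $(a-b)^2\le2B^2\le8(A-rB)^2/r^2$, which Eq. (C4) controls. Altogether, $\sum_n(a-b)^2=O(\theta^2)$.

Let $G_{\ell'}(y)$ interpolate $\psi(n,\ell')/\sqrt{2\theta}$ linearly between odd values of $n$. Then $\sum_n(a-b)^2=4\theta^2\int(G_{\ell'}')^2dy$, so $G_{\ell'}$ is bounded in $H^1_{\rm loc}$. By compactness and Eq. (C4), any sequence of values of $N$ has a subsequence and a function $\chi\ge0$ such that:

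- $G_{\ell'}\to\phi_{\ell'}\chi$, locally uniformly and weakly in $H^1_{\rm loc}$, for every $\ell'$ with odd $l'_L$;
- the step functions $u_n/\sqrt{2\theta}$ converge to $\chi\phi$ in $L^2_{\rm loc}$ and almost everywhere.

Equation (C3) ensures that $\|\chi\|=1$.

On $\{\chi>0\}$ we have $A/B\to r$ almost everywhere, and on its complement $\chi'=0$ almost everywhere. Egorov's theorem and weak lower semicontinuity then turn Eq. (C5) into

$$
\liminf\,\mathcal N^{1/3}\sum_n2A\,d\ge4\phi_\ell\phi_{\ell'}\int(\chi')^2dy .
$$

All terms $A\,d$ are nonnegative, so we may exhaust the real line and the set of edges. Counting each edge once, $\sum X_{\ell\ell'}\phi_\ell\phi_{\ell'}=m(g)/2$. Fatou's lemma handles the potential, which is bounded below. Equation (C2) becomes

$$
\liminf\,\mathcal N^{1/3}[E_0-W(0)]\ge\int\big[2m(g)(\chi')^2+V\chi^2\big]dy\ge e_0 .
$$

Comparison with Eq. (C1) forces $\chi=\chi_0$, so the whole sequence converges. The fourth-moment bound (C3) gives convergence of the second moment.
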